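\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{athm}{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{conjecture}[mydef]{Conjecture}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\K}{\mathcal{K}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\vp}{\trianglelefteq}

\title[Categoricity with primes: a direct proof]{A direct proof of eventual categoricity in tame AECs with primes}
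\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Vasey.

\begin{athm}
Suppose that $\K$ is an $H_2$-tame AEC with amalgamation, where $H_2$ is its second Hanf number, and that $\K_{\ge H_2}$ has primes. Then categoricity of $\K$ in one cardinal above $H_2$ implies categoricity in every cardinal greater than or equal to $H_2$.
\end{athm}

The proof starts from textbook facts on splitting and Ehrenfeucht--Mostowski models. It uses no good frames, symmetry, orthogonality calculus, or earlier categoricity transfer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The main test question for the model theory of abstract elementary classes (AECs) has been the following analog of Morley's theorem.

\begin{conjecture}[Shelah, N.4.2 in \cite{shbook}]
If an AEC is categorical in one sufficiently large cardinal, then it is categorical in all sufficiently large cardinals.
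\end{conjecture}

For classes with amalgamation that are categorical in a \emph{successor}, Shelah \cite{sh394} proved a downward transfer, and Grossberg and VanDieren \cite{gv-up} proved an upward transfer from tameness. Vasey saw that the successor assumption can be traded for the existence of certain prime models. Here are the definitions needed to state his result.

\begin{defin}
Let $\K$ be an AEC and $\theta \ge \LS(\K)$.
\begin{enumerate}
\item $\K$ is \emph{$\theta$-tame} if any two distinct Galois types over a model differ over a submodel of size at most $\theta$.
\item \cite[III.3]{shbook} $\K_{\ge\theta}$ \emph{has primes} if every nonalgebraic $p \in \gS(M)$ with $M \in \K_{\ge\theta}$ is of the form $\gtp(c/M;R)$, where $R$ and $c$ have this property: whenever $p = \gtp(b/M;N)$, some $\K$-embedding of $R$ into $N$ fixes $M$ and sends $c$ to $b$. We call $(c,M,R)$ a \emph{prime triple}.
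\end{enumerate}
\end{defin}

\begin{notation}
Put $h(\mu) := \beth_{(2^\mu)^+}$, $H_1 := h(\LS(\K))$ and $H_2 := h(H_1)$.
\end{notation}

\textbf{Main Theorem \ref{main}} (Vasey, 3.8 in \cite{primes})\textbf{.}
Let $\K$ be an $H_2$-tame AEC with amalgamation such that $\K_{\ge H_2}$ has primes. If $\K$ is categorical in a cardinal $\lambda > H_2$, then it is categorical in every $\lambda' \ge H_2$.

\medskip

This was first proved under stronger locality assumptions in \cite{univ}. For $\LS(\K)$-tame classes with primes, the threshold was lowered to $H_1$ in \cite{downward}. A recent preprint \cite{openai} announces the conjecture for all AECs. It gives no numerical threshold, and we make no use of it.

The proof in \cite{primes} goes as follows. Superstability, symmetry and Shelah's downward transfer yield a categorical good $H_2$-frame. If the frame is weakly uni-dimensional, the Grossberg--VanDieren transfer applies. If it is not, orthogonality calculus produces a second good frame, on a class of models omitting a type. That frame is extended to all larger cardinals, contradicting categoricity.

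We replace the two frames and the dichotomy by one lemma. Let $P$ be the set of realizations of a minimal type. Call a type over $M$ \emph{thin} if it can be realized in $N \setminus M$ for some $N \ge M$ with no new points of $P$. Lemma \ref{key} says that a thin type has a thin extension to every larger model. For models of size $H_2$ this is witnessed by an isomorphism. For larger ones it follows by induction on the size, using primes to cut an extension into steps governed by single elements. So one thin type would give a model of size $\lambda$ with only $H_2$ points of $P$, which is impossible. Hence every proper extension adds a point of $P$. A second use of primes then shows that all models of size above $H_2$ are saturated, whether they lie below or above $\lambda$.

This argument is Section \ref{vp-sec}. Sections \ref{split-sec} and \ref{transfer-sec} prove the background that it needs, which in \cite{primes} is imported from other papers. We quote only Facts \ref{basic}, \ref{stable} and \ref{morley}.

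Many of the ingredients are not ours. Minimal types and Vaughtian pairs are used as in \cite{bl, sh394, gv-up}. The plan of refuting categoricity by enlarging a model that omits a type is that of \cite[III.12.39]{shbook} and \cite{univ, primes}. In the proof of Lemma \ref{key}, amalgamating along prime triples comes from \cite[Section 4]{univ}, and extending a type along a resolution comes from \cite{boney}. Lemma \ref{lc} is a form of the Shelah--Villaveces theorem \cite[2.2.1]{shvi}, \cite{bgvv}. Like those papers we use a well-ordered skeleton, but a closure argument takes the place of their case analysis and club guessing. The lemmas of Section \ref{transfer-sec} are known, and Lemmas \ref{weak-tame} and \ref{sat-theta} follow Shelah's ideas. What we believe to be new is the route through thin types and the short proof of Lemma \ref{lc}.

\section{Splitting in categorical AECs}\label{split-sec}

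Until Theorem \ref{main}, we assume:

\begin{hypothesis}\label{hyp}
$\K$ is an AEC with amalgamation, joint embedding and arbitrarily large models. It is categorical in $\lambda > \LS(\K)$.
\end{hypothesis}

We work in a monster model $\sea$. Embeddings between models are $\K$-embeddings. They extend to automorphisms of $\sea$, so they act on types. Types are Galois types of single elements, and $\gtp(a/M)$ is \emph{nonalgebraic} if $a \notin M$. For $\kappa > \LS(\K)$, a model $N$ is \emph{$\kappa$-saturated} if it realizes all types over its submodels of size less than $\kappa$, and \emph{saturated} if this holds for $\kappa = \|N\|$. It is \emph{universal over} $M \le N$ if every extension of $M$ of size $\|M\|$ embeds into $N$ over $M$. Coherence and closure under directed unions are used without comment.

\begin{fact}[Shelah; see Chapters 4 and 8 of \cite{baldwin}]\label{basic} \
\begin{enumerate}
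\item Let $N$ be $\kappa$-saturated and $\|B\| \le \kappa$. Then $B$ embeds into $N$, and any embedding into $N$ of a submodel of $B$ of size less than $\kappa$ extends to $B$. If $B$ is saturated of size $\kappa$, back and forth lets the range include any given $\kappa$ elements of $N$. In particular, saturated models of equal size are isomorphic, and this holds over any common submodel of smaller size.
\item Every $N \in \K$ can be expanded by $\LS(\K)$ many \emph{Skolem functions}, so that every nonempty subset closed under them is a strong submodel of $N$.
\item There are Ehrenfeucht--Mostowski models $\EM(I) \in \K$, for $I$ a linear order. Each has an expansion by $\LS(\K)$ many functions in which every element is a term $t(s)$, with $s$ a finite tuple from $I$. We have $|I| \le \|\EM(I)\| \le |I| + \LS(\K)$. If $I \subseteq J$ then $\EM(I) \le \EM(J)$, and order embeddings induce embeddings by substitution in terms.
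\end{enumerate}
\end{fact}

By (3), if $s$ and $s'$ have the same order type over $X$, then $t(s)$ and $t(s')$ have the same type over $\EM(X)$.

\begin{defin}
Let $\mu \ge \LS(\K)$ and $p \in \gS(N)$.
\begin{enumerate}
\item For $B \le N$, an embedding $g : B \to N$ \emph{preserves} $p$ if $g(p \rest B) = p \rest g[B]$.
\item For $A \le N$ of size $\mu$, $p$ \emph{does not $\mu$-split over} $A$ if it is preserved by every $g : B \to N$ fixing $A$, where $A \le B \le N$ and $\|B\| = \mu$.
\item For $M \le N$, $p$ is \emph{$\mu$-based on} $M$ if it does not $\mu$-split over some $A \le M$ of size $\mu$.
\end{enumerate}
\end{defin}

Nonsplitting over $A$ persists when $A$ is enlarged or $p$ is restricted.

\begin{fact}\label{stable}
Let $\LS(\K) \le \mu < \lambda$.
\begin{enumerate}
\item \cite[8.21]{baldwin} $\K$ is stable in $\mu$: there are at most $\mu$ types over a model of size $\mu$.
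\item \cite[Section 2]{gv-stab} Every model of size $\mu$ has a proper extension of size $\mu$ that is universal over it.
\item \cite[I.3.3]{sh394} Every type over a model $N$ of size at least $\mu$ is $\mu$-based on $N$.
\end{enumerate}
\end{fact}

Parts (2) and (3) are consequences of stability in $\mu$ alone. The next lemma is also standard.

\begin{lem}\label{uq}
Let $M \le N$ with $M$ $\mu^+$-saturated, and let $p, q \in \gS(N)$ be $\mu$-based on $M$.
\begin{enumerate}
\item (Uniqueness) If $p \rest M = q \rest M$, then $p$ and $q$ agree on every submodel of $N$ of size $\mu$.
\item (Transitivity) If $p \rest M$ is $\mu$-based on $M_0 \le M$, then so is $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $A \le M$ over which neither type $\mu$-splits. For (1), let $A \le B \le N$ with $\|B\| = \mu$, and embed $B$ into $M$ over $A$ by $g$. Then $g(p \rest B) = p \rest g[B] = q \rest g[B] = g(q \rest B)$.

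For (2), say $p \rest M$ does not $\mu$-split over $A_0 \le M_0$. We may assume $A_0 \le A$. Let $g : B \to N$ fix $A_0$, where $A_0 \le B \le N$ and $\|B\| = \mu$. Take a submodel of $N$ of size $\mu$ containing $A \cup B \cup g[B]$, and embed it into $M$ over $A$ by $f$. Both $f$ and $fgf^{-1} : f[B] \to M$ preserve $p$, so $g$ does too.
\end{proof}

\begin{lem}[Local character]\label{lc}
Let $\LS(\K) \le \mu < \lambda$, let $\delta$ be a limit ordinal, and let $\seq{M_i : i < \delta}$ be an increasing chain of $\mu^+$-saturated models with union $M$. Then every $p \in \gS(M)$ is $\mu$-based on some $M_i$.
\end{lem}
\begin{proof}
We may assume that $\delta$ is regular. If $\delta > \mu$, use Fact \ref{stable}(3). So let $\delta \le \mu$. We first find one chain with the desired property, and then copy it into $M$.

\smallskip
\emph{Claim.} There is an increasing chain $\seq{B_i : i < \delta}$ in $\K_\mu$, with $B_i$ universal over $\bigcup_{k<i} B_k$ for $i > 0$, such that every type over $B := \bigcup_{i<\delta} B_i$ does not $\mu$-split over some $B_i$.

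\smallskip
Let $\seq{N_\alpha : \alpha < \mu^+}$ be a continuous chain in $\K_\mu$ with $N_{\alpha+1}$ universal over $N_\alpha$, and let $N$ be its union. By categoricity we may assume $N \le \EM(\lambda)$. Form an order $J$ from $\lambda$ by inserting a copy $Q_\xi$ of $\omega$ immediately below each $\xi < \lambda$, and a copy $Q_\lambda$ on top. For $X \subseteq \lambda$ put
\[
X^* := X \cup \bigcup \{Q_\xi : \xi \in X \cup \{\lambda\}\}.
\]
An ordinal in $\lambda \setminus X$ lies in the same cut of $X$ as $Q_\xi$, where $\xi$ is the least member of $X \cup \{\lambda\}$ above it. Hence every type over $\EM(X)$ that is realized in $\EM(\lambda)$ is realized in $\EM(X^*)$.

For each $b \in \EM(J)$, Fact \ref{stable}(3) gives $\beta(b) < \mu^+$ such that $\gtp(b/N)$ does not $\mu$-split over $N_{\beta(b)}$. By recursion on $i < \delta$, choose $\alpha_i < \mu^+$ and increasing sets $X_i \subseteq \lambda$ of size $\mu$ such that:
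\begin{itemize}
\item $\alpha_i > \sup_{k<i} \alpha_k$, and $\alpha_i > \beta(b)$ whenever $k < i$ and $b \in \EM(X_k^*)$;
\item $N_{\alpha_i} \le \EM(X_i)$.
\end{itemize}
Put $B_i := N_{\alpha_i}$ and $X := \bigcup_{i<\delta} X_i$, so that $B \le \EM(X)$. A type over $B$ is realized in $N$, hence by some $b \in \EM(X^*)$. This $b$ lies in some $\EM(X_k^*)$, so the type does not $\mu$-split over $B_{k+1}$. The claim follows.

\smallskip
Suppose now that $p$ is not $\mu$-based on any $M_i$. We build increasing embeddings $f_i : B_i \to M_i$ and models $W_i \le M$ of size $\mu$ such that:
\begin{itemize}
\item $f_i[B_i] \le W_i$, and $p \rest W_i$ $\mu$-splits over $f_i[B_i]$;
\item $W_k \cap M_i \subseteq f_i[B_i]$ for all $k < i$.
\end{itemize}
Once $f_i$ is chosen, the assumption on $p$ provides $W_i$. Let $f_0$ be arbitrary. For $i > 0$, put $f' := \bigcup_{k<i} f_k$, and take $C \le M_i$ of size $\mu$ containing the range of $f'$ and all $W_k \cap M_i$ with $k < i$. By universality, $(f')^{-1}$ extends to $e : C \to B_i$. By saturation, $e^{-1}$ extends to $f_i : B_i \to M_i$, which is as required.

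Let $f := \bigcup_{i<\delta} f_i$. Then $f[B]$ contains every $W_i$, so $f^{-1}(p \rest f[B])$ $\mu$-splits over every $B_i$. This contradicts the claim.
\end{proof}

\section{Vaughtian pairs with primes}\label{vp-sec}

The transfer takes place under the following assumptions. We check them for $\chi = H_1$ and $\theta = H_2$ in the next section.

\begin{hypothesis}\label{core-hyp}
In addition to Hypothesis \ref{hyp}, $\chi$ and $\theta$ are cardinals with $\LS(\K) \le \chi$ and $\chi^+ < \theta < \lambda$, and:
\begin{enumerate}
\item[(A)] Every model of size $\lambda$ is $\theta^+$-saturated.
\item[(B)] Every model of size $\theta$ is saturated.
\item[(C)] Distinct types over a model of size at least $\theta$ differ over a submodel of size $\chi$.
\item[(D)] $\K_{\ge\theta}$ has primes.
\end{enumerate}
\end{hypothesis}

In this section, models have size at least $\theta$ unless we say otherwise, and \emph{based} means $\chi$-based. By (B), all these models are $\chi^+$-saturated, so Lemmas \ref{uq} and \ref{lc} apply to them. By (C), the conclusion of uniqueness becomes $p = q$. A \emph{free extension} of a type over $M$ is an extension that is based on $M$.

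We begin with three simple lemmas. The first is our only use of primes.

\begin{lem}\label{step}
Let $L \le N$, $b \in N \setminus L$ and $f : L \to N'$. If $b' \in N'$ realizes $f(\gtp(b/L))$, then $f$ extends to an embedding $L^+ \to N'$ sending $b$ to $b'$, for some $L^+ \le N$ containing $L \cup \{b\}$.
\end{lem}
\begin{proof}
Take a prime triple $(c,L,R)$ for $\gtp(b/L)$. There are $u : R \to N$ fixing $L$ and $v : R \to N'$ extending $f$, with $u(c) = b$ and $v(c) = b'$. Use $L^+ := u[R]$ and $vu^{-1}$.
\end{proof}

The second is a version of Shelah's conjugation property \cite[III.1.21]{shbook}.

\begin{lem}\label{conj}
Let $M \le M'$ have size $\theta$ and let $q, r \in \gS(M)$. There is $f : M \cong M'$ such that $f(q)$ and $f(r)$ are free extensions of $q$ and $r$.
\end{lem}
\begin{proof}
By Fact \ref{stable} and (B), both types are based on a saturated $M^- \le M$ of size $\chi^+$. By (B) again, there is $f : M \cong M'$ fixing $M^-$. Now $f(q)$ is based on $M^-$ and agrees with $q$ there, so $f(q) \rest M = q$ by uniqueness. The same holds for $r$.
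\end{proof}

The third is the usual construction of a minimal type.

\begin{lem}\label{minimal}
There are $M_* \in \K_\theta$ and a nonalgebraic $p_* \in \gS(M_*)$ that has at most one nonalgebraic extension to each $M \ge M_*$.
\end{lem}
\begin{proof}
Suppose not. By (C), every nonalgebraic type over a model of size $\theta$ then has two nonalgebraic extensions to some model of size $\theta$. Let $\kappa$ be least with $2^\kappa > \theta$. Fix $L \in \K_\theta$ and $a \notin L$. For $\eta \in {}^{\le\kappa}2$ we build embeddings $f_\eta : L_\eta \to \sea$ with $L_\eta \in \K_\theta$ and $a \notin L_\eta$. They are increasing and continuous along branches, starting from the identity on $L$.

Given $f_\eta$, choose distinct nonalgebraic extensions $r_0, r_1$ of $f_\eta(\gtp(a/L_\eta))$ to a model $N_\eta \in \K_\theta$. For $\ell < 2$, extend $f_\eta$ to an automorphism $g_\ell$ such that $g_\ell(a)$ realizes $r_\ell$. Let $f_{\eta^\frown\ell}$ be its restriction to $L_{\eta^\frown\ell} := g_\ell^{-1}[N_\eta]$.

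Finally, extend each $f_\eta$ with $\eta \in {}^{\kappa}2$ to an automorphism. The $2^\kappa$ images of $a$ have distinct types over a model of size $\theta$ containing all $N_\nu$ with $\nu \in {}^{<\kappa}2$. This contradicts stability in $\theta$.
\end{proof}

Fix $M_*$ and $p_*$, and let $P$ be the set of realizations of $p_*$ in $\sea$.

\begin{defin}
Let $M \ge M_*$.
\begin{enumerate}
\item Write $M \vp N$ if $M \le N$ and $P \cap M = P \cap N$.
\item A type over $M$ is \emph{thin} if it is realized in $N \setminus M$ for some $N$ with $M \vp N$.
\end{enumerate}
\end{defin}

Both notions are invariant under embeddings that fix $M_*$. The relation $\vp$ is transitive and is preserved when we take unions of increasing chains on both sides. We also note:

\begin{enumerate}
\item[(i)] If $M \vp N$ and $M \le L \le N$, then $M \vp L \vp N$. In particular, in the definition of thin we can take $\|N\| = \|M\|$.
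\item[(ii)] If $M \vp N$, then any $\theta$ elements of $N$ lie in some $N_0 \le N$ of size $\theta$ with $M_* \le M \cap N_0 \le M$, by applying the L\"owenheim--Skolem axiom alternately in $M$ and $N$. For such an $N_0$ we have $M \cap N_0 \vp N_0$.
\item[(iii)] If $M \ge M_*$ has size $\theta$, then by Lemmas \ref{conj} and \ref{minimal}, $p_*$ has exactly one nonalgebraic extension $p_M \in \gS(M)$. Its set of realizations is $P \setminus M$. So for $N \ge M$, we have $M \vp N$ if and only if $N$ omits $p_M$.
\end{enumerate}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
If $M_* \le M \le M'$, then every thin $q \in \gS(M)$ has a thin free extension to $M'$.
\end{lem}
\begin{proof}
We use induction on $\mu := \|M'\|$. If $\mu = \theta$, apply Lemma \ref{conj} to $q$ and $p_M$, obtaining $f : M \cong M'$. The type $f(p_M)$ is a nonalgebraic extension of $p_*$, so it is $p_{M'}$. Some extension of $M$ realizes $q$ and omits $p_M$. Its image under an automorphism extending $f$ realizes $f(q)$ and omits $p_{M'}$. So $f(q)$ is thin.

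Now let $\mu > \theta$. We first use the induction hypothesis to amalgamate.

\smallskip
\emph{Claim.} Let $\theta \le \kappa < \mu$. Suppose that $L \vp N$ and $L \le L'$, all of size at most $\kappa$, and that $a \in N \setminus L$. Then there are $N'$ of size at most $\kappa$ with $L' \vp N'$, and $f : N \to N'$ fixing $L$, such that $\gtp(f(a)/L')$ is nonalgebraic and based on $L$.

\smallskip
We build an increasing continuous sequence of embeddings $f_j : L_j \to N'_j$, with $L \le L_j \le N$, $L' \vp N'_j$ and $\|N'_j\| \le \kappa$. Start with the inclusion $f_0 : L \to L'$. If $L_j \ne N$, pick $b \in N \setminus L_j$, taking $b = a$ when $j = 0$. Since $L_j \vp N$, the type $\gtp(b/L_j)$ is thin, and so is its image under $f_j$. By the induction hypothesis, this image has a thin free extension to $N'_j$. Realize the extension by some $b' \in N'_{j+1} \setminus N'_j$, where $N'_j \vp N'_{j+1}$ and $\|N'_{j+1}\| \le \kappa$. Lemma \ref{step} gives $f_{j+1}$ with $f_{j+1}(b) = b'$. As the $L_j$ increase strictly, we reach $L_j = N$ at some $j < \kappa^+$. Then $f := f_j$ and $N' := N'_j$ prove the claim.

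\smallskip
Let $M \vp N$, with $a \in N \setminus M$ realizing $q$. By (ii) and Fact \ref{stable}(3), there are $M_0 \vp N_0$ of size $\theta$ such that $M_0 \le M$, $a \in N_0$, and $q$ is based on $M_0$. Extend $M_0$ to a continuous chain $\seq{M_i : i \le \mu}$ with $M_\mu = M'$ and $\|M_i\| \le |i| + \theta$. For $i \le \mu$ we build increasing continuous embeddings $g_i : M_i \to N_i$, starting with the inclusion $g_0$, such that:
\begin{itemize}
\item $g_i[M_i] \vp N_i$ and $\|N_i\| \le |i| + \theta$;
\item $\gtp(a/g_i[M_i])$ is nonalgebraic and based on $M_0$.
\end{itemize}

At a successor step, extend $g_i$ to $g : M_{i+1} \to \sea$. Apply the claim to $g_i[M_i] \vp N_i$, $L' := g[M_{i+1}]$ and $a$, and extend the resulting $f : N_i \to N'$ to an automorphism. Put $N_{i+1} := f^{-1}[N']$ and $g_{i+1} := f^{-1} g$. The type of $a$ over $g_{i+1}[M_{i+1}]$ is nonalgebraic and based on $g_i[M_i]$, hence based on $M_0$ by transitivity.

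At a limit $i$, take unions. Clearly $a \notin g_i[M_i]$. By Lemma \ref{lc}, the type of $a$ over $g_i[M_i]$ is based on $g_k[M_k]$ for some $k < i$, hence on $M_0$ by transitivity.

Finally, let $q' := g_\mu^{-1}(\gtp(a/g_\mu[M'])) \in \gS(M')$. Since $g_\mu$ fixes $M_0$, the type $q'$ is thin, is based on $M_0$, and agrees with $q$ on $M_0$. By uniqueness, $q' \rest M = q$.
\end{proof}

\begin{lem}[No Vaughtian pairs]\label{no-vp}
If $M \vp N$, then $M = N$.
\end{lem}
\begin{proof}
Otherwise, by (ii), there is a thin type over some $M$ of size $\theta$. By Lemma \ref{key} and (i), every $M' \ge M$ has a proper $\vp$-extension of the same size. So we can build a strictly increasing continuous $\vp$-chain of length $\lambda$, starting at $M$, whose union has size $\lambda$. This union omits $p_M$, contradicting (A).
\end{proof}

\begin{thm}\label{core}
Under Hypothesis \ref{core-hyp}, every model of size at least $\theta$ is saturated. Hence $\K$ is categorical in every $\lambda' \ge \theta$.
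\end{thm}
\begin{proof}
By (B), we need only consider $N$ of size greater than $\theta$. Let $M \le N$ with $\theta \le \|M\| < \|N\|$, and let $M' \ge M$ have size $\|M\|$. It suffices to embed $M'$ into $N$ over $M$. By (B), $M$ contains a copy of $M_*$, so after applying an automorphism we may assume $M_* \le M$.

By Zorn's lemma, there is a maximal embedding $f : L \to N$ fixing $M$ with $M \le L \le M'$. Suppose $L \ne M'$. We also have $f[L] \ne N$, by cardinality. Lemma \ref{no-vp} therefore gives $b \in M' \setminus L$ and $b' \in N \setminus f[L]$, both in $P$. The types $f(\gtp(b/L))$ and $\gtp(b'/f[L])$ are nonalgebraic extensions of $p_*$, so they are equal. By Lemma \ref{step}, $f$ is not maximal, a contradiction.

The last sentence of the theorem follows from Fact \ref{basic}(1) and (3).
\end{proof}

\section{Categoricity transfer from the second Hanf number}\label{transfer-sec}

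It remains to verify (A), (B) and (C). Primes play no role in this. In the three lemmas below we assume:

\begin{hypothesis}\label{hanf-hyp}
In addition to Hypothesis \ref{hyp}, $\chi = H_1$, $\theta = H_2 < \lambda$, and $\K$ is $\theta$-tame.
\end{hypothesis}

The first lemma counts types as in \cite[5.6]{ss-tame}. By a harder argument it holds without tameness \cite{solv}.

\begin{lem}\label{sat-lambda}
Every model of size $\lambda$ is $\theta^+$-saturated.
\end{lem}
\begin{proof}
Build a continuous chain $\seq{M_i : i \le \lambda}$ with $\|M_i\| = |i| + \theta$ and $M_{i+1}$ universal over $M_i$. If $i$ has cofinality $\theta^+$, then $M_i$ is $\theta^+$-saturated. This settles the case $\lambda = \theta^+$.

Otherwise, such $i$ are cofinal in $\lambda$. By Lemma \ref{lc}, every type over $M_\lambda$ is $\theta$-based on $M_i$ for one of them. By uniqueness and tameness, it is determined by this $i$ and its restriction to $M_i$. Stability below $\lambda$ now gives $|\gS(M_\lambda)| \le \lambda$, so by categoricity $\K$ is stable in $\lambda$. Hence there is a chain of length $\theta^+$ in $\K_\lambda$ in which each model realizes all types over the earlier ones. Its union is $\theta^+$-saturated and has size $\lambda$.
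\end{proof}

The other two lemmas use Morley's method, in its two-cardinal form. We recall the proof to show where the bound on $U$ comes from.

\begin{fact}[Morley \cite{morley}]\label{morley}
Let $\mu$ be infinite, and let $\A$ be a structure in a vocabulary of size at most $\mu$, with a unary predicate $U$ such that $|U^{\A}| < h(\mu)$. Let $\seq{c_\alpha : \alpha < h(\mu)}$ be distinct tuples from $\A$ of the same finite length. For every infinite linear order $I$, there is a structure $\B$ generated by tuples $\seq{b_i : i \in I}$ such that:
\begin{enumerate}
\item For all $i_1 < \dots < i_n$ there are $\alpha_1 < \dots < \alpha_n$ such that $b_{i_1} \dots b_{i_n}$ and $c_{\alpha_1} \dots c_{\alpha_n}$ have the same quantifier-free type.
\item $|U^{\B}| \le \mu$.
\end{enumerate}
\end{fact}
\begin{proof}
Choose complete quantifier-free types $\pi_n$ recursively, so that for every $\kappa < h(\mu)$ there is a subsequence of length $\kappa$ whose increasing $k$-tuples, for each $k \le n$, realize $\pi_k$ and all have the same quantifier-free type over $U^{\A}$. The step uses the Erd\H{o}s--Rado theorem, as $h(\mu)$ is a strong limit, and then the pigeonhole principle, as the cofinality of $h(\mu)$ exceeds the number of candidates for $\pi_{n+1}$. Let $\B$ be generated by a sequence whose increasing $n$-tuples realize $\pi_n$. If $\pi_n$ puts the value of a term in $U$, then $\pi_{2n}$ says that this value is the same on all increasing $n$-tuples. This gives (2).
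\end{proof}

By (1), each finitely generated substructure of $\B$ embeds into $\A$. Suppose $\A$ expands a model of $\K$ and includes Skolem functions for it. Then the reducts of these substructures form a $\le$-directed system in $\K$. So the reduct of $\B$ lies in $\K$, and they are strong submodels of it. When forming $\A$ below, we extend partial functions arbitrarily.

\begin{lem}[cf.\ II.2.3 in \cite{sh394}]\label{weak-tame}
Let $\chi < \kappa \le \theta$. There is a saturated model of size $\kappa$, and distinct types over it differ over a submodel of size $\chi$.
\end{lem}
\begin{proof}
Let $I$ be a dense linear order of size $\kappa$ without endpoints in which every open interval contains an increasing $\kappa$-sequence. (Start with a point and, $\omega$ times over, insert a copy of $\kappa$ on each side of every point.)

We check that $\EM(I)$ is saturated. Let $X \subseteq I$ have size $\mu$, where $\chi \le \mu < \kappa$, and let $p \in \gS(\EM(X))$. Take an increasing $\mu^+$-sequence in $I$, and form $J$ by inserting a copy of $\lambda$ immediately above it. By Lemma \ref{sat-lambda}, some $t(s) \in \EM(J)$ realizes $p$. The points of $X \cup (s \cap I)$ that lie below the inserted copy are bounded by a member of the sequence. Replacing the points of $s \setminus I$ by later members, we realize $p$ in $\EM(I)$.

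Now let $p, q \in \gS(\EM(I))$ agree on all submodels of size $\chi$. By Lemma \ref{sat-lambda}, they are realized by some $a, a' \in \EM(s)$, where $s$ is a finite subset of $I + \lambda$. Removing $s$ cuts $I$ into intervals $I_0 < \dots < I_n$. Choose an increasing sequence $\seq{c^k_\alpha : \alpha < \chi}$ in each $I_k$, and let $X$ consist of these points together with $s \cap I$. Some automorphism of $\sea$ fixes $\EM(X)$ pointwise and sends $a$ to $a'$. It restricts to an automorphism $g$ of some model $N \ge \EM(X \cup s)$.

Expand $N$ to $\A$ by Skolem functions, $g$, $g^{-1}$, the functions generating $\EM(X \cup s)$, and constants for $s$. Apply Fact \ref{morley} with $\mu = \LS(\K)$, $U = \emptyset$, the tuples $(c^0_\alpha, \dots, c^n_\alpha)$, and the order $I$. We obtain $\B$, generated by tuples $(b^0_i, \dots, b^n_i)$. Define $e$ on $I \cup s$ by sending $i \in I_k$ to $b^k_i$, and each point of $s$ to its constant.

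Given $i_1 < \dots < i_m$ with $i_l \in I_{k_l}$, take $\alpha_1 < \dots < \alpha_m$ as in Fact \ref{morley}(1). The map $i_l \mapsto c^{k_l}_{\alpha_l}$, extended by the identity on $s$, preserves order. It therefore embeds $\EM(\{i_1, \dots, i_m\} \cup s)$ strongly into the reduct of a finitely generated substructure of $\A$, and that substructure is isomorphic to the one generated by $b_{i_1}, \dots, b_{i_m}$ in $\B$. Taking directed unions, $e$ extends through terms to a $\K$-embedding of $\EM(I \cup s)$ into the reduct of $\B$.

Moreover, $g^{\B}$ is an automorphism of this reduct, fixes $e[\EM(I)]$ pointwise, and sends $e(a)$ to $e(a')$. Indeed, each instance of these assertions is a quantifier-free statement about finitely many generators, and its counterpart holds in $\A$. Thus $p = q$.
\end{proof}

\begin{lem}[cf.\ II.1.6 in \cite{sh394}]\label{sat-theta}
Every model $N$ of size $\theta$ is saturated.
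\end{lem}
\begin{proof}
We first show:

\smallskip
\emph{Claim.} If $M \le N$, $\chi \le \|M\| < \theta$ and $c \in \sea$, then some $a \in N$ has the same type as $c$ over every submodel of $M$ of size $\chi$.

\smallskip
Otherwise, for each $a \in N$ choose $A_a \le M$ of size $\chi$ with $\gtp(a/A_a) \ne \gtp(c/A_a)$. Let $N^+ \ge N$ contain $c$. Expand $N^+$ to $\A$ by predicates $U$ for $M$ and $V$ for $N$, a constant for $c$, Skolem functions for each of $M$, $N$ and $N^+$, and $\chi$ unary functions whose values at $a \in N$ enumerate $A_a$. Apply Fact \ref{morley} with $\mu = \chi$, an enumeration of $N$, and $I = \lambda$.

In a finitely generated substructure of $\A$ that meets $V$, the $U$-part and the $V$-part are strong submodels of $M$ and $N$. Taking directed unions in $\B$, we get models $U^{\B} \le V^{\B}$, strong in the reduct of $\B$, with $\|U^{\B}\| \le \chi$ and $\|V^{\B}\| = \lambda$. For $a \in V^{\B}$, the substructure generated by $a$ embeds into $\A$. So the values of the unary functions at $a$ form a strong submodel of $U^{\B}$ over which $a$ and $c^{\B}$ have different types. Hence $V^{\B}$ omits the type of $c^{\B}$ over $U^{\B}$. This contradicts Lemma \ref{sat-lambda} and proves the claim.

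\smallskip
We now prove by induction on $\kappa \in [\chi, \theta)$ that $N$ is $\kappa^+$-saturated. For $\kappa = \chi$, this is the claim. If $\kappa > \chi$, then $N$ is $\kappa$-saturated by induction. By Fact \ref{basic}(1), any $\kappa$ elements of $N$ lie in a copy $M \le N$ of the saturated model from Lemma \ref{weak-tame}. By that lemma and the claim, $N$ realizes every type over $M$.
\end{proof}

We now drop the standing hypotheses and assemble the proof.

\begin{thm}\label{main}
Let $\K$ be an $H_2$-tame AEC with amalgamation such that $\K_{\ge H_2}$ has primes. If $\K$ is categorical in a cardinal $\lambda > H_2$, then it is categorical in every $\lambda' \ge H_2$.
\end{thm}
\begin{proof}
By amalgamation, embedding into a common model is an equivalence relation on $\K$, and each class is an AEC with amalgamation and joint embedding. A class with a model of size at least $H_1$ has arbitrarily large models (Fact \ref{morley}), hence a model of size $\lambda$. By categoricity there is exactly one such class, and it contains $\K_{\ge H_1}$. Replace $\K$ by this class. We keep the original values of $\LS(\K)$, $H_1$ and $H_2$, since $\LS(\K)$ was used only as an upper bound for the L\"owenheim--Skolem number. Now Hypothesis \ref{hanf-hyp} holds.

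We check Hypothesis \ref{core-hyp} for $\chi = H_1$ and $\theta = H_2$. Condition (A) is Lemma \ref{sat-lambda}, (B) is Lemma \ref{sat-theta}, and (D) is assumed. For (C), distinct types over a model of size at least $\theta$ differ over a submodel of size $\theta$, by tameness. That submodel is saturated by (B), so by Lemma \ref{weak-tame} and the uniqueness of saturated models they differ over a submodel of size $\chi$. Theorem \ref{core} finishes the proof.
\end{proof}

\end{document}
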